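\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\F}{\mathcal{F}}
\newcommand{\dist}{\operatorname{dist}}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\title{\Large\bf Evolutionary branching in the tail problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider selection-mutation equations with frequency-dependent competition and a singular mortality, which removes the population wherever its density is below $e^{u_m/\e}$. We determine the motion of the concentration points when first $\e\to0$ and then $u_m\to0$. On the time scale $|u_m|^{-1/3}$ these points do not jump. They solve a closed system of differential equations, in which the velocity of each trait is proportional to the cube root of its selection gradient.

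This system reaches singular traits in finite time, and we continue the limit beyond that time. At a fitness maximum the population stops. At a fitness minimum it splits at once into exactly two branches, which start with equal masses and separate like the power $3/2$ of time. The branching tree of adaptive dynamics is thus obtained as a single scaling limit. The exponent of the singular mortality plays no role.
\end{abstract}

\noindent{\bf AMS Class. No}: 35B25, 35K57, 49L25, 92D15

\section{Introduction}

This paper is about the concentration points of the solutions to
\begin{equation}\label{eq}
\begin{cases}
n_{\e,t}-\e n_{\e,xx}=\frac1\e n_\e R(x,I_\e)-\frac1\e\beta_\e^{1-q}n_\e^q\quad\text{in }\R\times(0,\infty),\\[1mm]
I_\e(t)=\int\psi(x)n_\e(x,t)\,dx,\qquad n_\e(\cdot,0)=e^{u^0_\e/\e}.
\end{cases}
\end{equation}
Here $n_\e$ is the density of individuals with trait $x$, the vector $I_\e$ records their consumption of the resources, and $R$ is the growth rate. The exponent $q$ lies in $(0,1)$ and the survival threshold is
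$$\beta_\e=e^{u_m/\e},\qquad u_m=-\eta\in[-1,0).$$

Without the last term, $n_\e$ concentrates as $\e\to0$ and is described by a constrained Hamilton-Jacobi equation (\cite{DJMP,BMP,CJ}). That limit is driven by exponentially small tails. The dominant trait may jump, the evolution is too fast, and new branches separate with infinite speed (\cite{PG,J}). Perthame and Gauduchon \cite{PG} introduced the threshold, with $q=1/2$, and observed numerically that it corrects these artifacts. Mirrahimi, Barles, Perthame and Souganidis \cite{MBPS} analyzed it for a given rate $R(x)$, found a free boundary problem with state constraints, and asked what it does to the concentration points of the nonlocal model. Jabin \cite{J} described the nonlocal problem as untractable and treated a different correction. State constraints were recently derived from branching processes in \cite{CMMT}, again without competition.

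The behavior to be expected is the one predicted by adaptive dynamics (\cite{DL,GKMM}). A single trait climbs the selection gradient according to a ``canonical equation'', arrives at a singular trait, and splits in two if this trait is a fitness minimum. For stochastic models the canonical equation is derived in \cite{CM,BBC,CH} and the branching criterion in \cite{CM}. That equation is linear in the gradient, so it never reaches the singular trait, and the branching takes place on a longer time scale. We know of no model for which a limit motion has been identified through a branching point.

We address the following questions.

\noindent$\bullet$ Does the threshold remove the jumps, and which law do the traits then obey?

\noindent$\bullet$ Does branching still occur without tails? If so, when and how?

\noindent$\bullet$ Do the answers depend on $q$?

\medskip
We assume throughout that $\psi$ takes values in a Hilbert space and that
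\begin{equation}\label{H1}
R(x,I)=r(x)-\langle\psi(x),DH(I)\rangle .
\end{equation}
The functions $r$ and $\psi$ are smooth, and bounded together with their derivatives. The function $H$ is smooth and, on each bounded set, has bounded derivatives and a uniformly positive Hessian. For a finite measure $\mu\ge0$ we write $I[\mu]=\int\psi\,d\mu$, and we assume that, for some $\bar\varrho$,
\begin{equation}\label{H2}
\int R(x,I[\mu])\,d\mu\le0\quad\text{whenever}\quad\mu(\R)\ge\bar\varrho .
\end{equation}
One example is the chemostat of \cite{DJMP}, where $R=-1+\sum_k\psi_k(x)S_k/(1+I_k)$. Another is Gaussian competition, where $R=r-K*n$ with $K(x)=e^{-x^2/2\sigma^2}$ and $r$ is negative and bounded away from zero near infinity. As in \cite{JR}, the potential $\F(\mu)=\int r\,d\mu-H(I[\mu])$ is concave: for measures of bounded mass,
\begin{equation}\label{concave}
\F(\nu)\le\F(\mu)+\int R(x,I[\mu])\,d(\nu-\mu)-c\,|I[\nu]-I[\mu]|^2 .
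\end{equation}

We call $X=(x_1<\dots<x_N)$ a \emph{coalition} if the $\psi(x_i)$ are linearly independent and there is a measure $\mu^X=\sum\varrho_i\delta_{x_i}$, with all $\varrho_i>0$, such that $R(x_i,I^X)=0$ for all $i$, where $I^X=I[\mu^X]$. The masses $\varrho_i$ are unique by \eqref{concave}. By the implicit function theorem, coalitions form an open set on which $\varrho_i(X)$ is smooth. The selection gradients are $g_i(X)=R_x(x_i,I^X)$, and $X$ is \emph{regular} if none of them vanishes.

The initial data are continuous and, for some coalition $X^0$, satisfy
\begin{equation}\label{H3}
\begin{gathered}
u^0_\e\le C-|x|,\qquad u^0_\e\to u^0\le 0\ \text{ locally uniformly},\\
\{u^0=0\}=X^0,\qquad n_\e(\cdot,0)\rightharpoonup\mu^{X^0}.
\end{gathered}
\end{equation}
Since the absorption is monotone, \eqref{eq} is well posed by the usual contraction argument in $L^1$.

We show that, in the slow time $T=\eta^{1/3}t$, the traits obey
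\begin{equation}\label{CE}
\frac{dX_i}{dT}=\big(24\,g_i(X)\big)^{1/3},\qquad i=1,\dots,N,
\end{equation}
where the cube root keeps the sign. Our main result, Theorem \ref{th:branch}, is that the limit passes through a branching point and continues as the unique solution of \eqref{CE} with two branches issued from it.

The constant in \eqref{CE} is that of the traveling wave predicted for one population in a linear fitness landscape (\cite{TLK,NH}). See \cite{RS} for a rigorous study without competition and \cite{HFOC} for a moving optimum. We do not assume that the solution is close to a wave. We derive instead two renewal inequalities for the dominant trait. Related delay relations appear in \cite{F} and, for a Moran model, in \cite{S}.

Section \ref{s:fixed} describes the limit $\e\to0$ and rules out jumps. Section \ref{s:regular} establishes \eqref{CE} for any number of traits. Section \ref{s:singular} treats the singular traits, and Section \ref{s:concl} lists what remains open. The estimates on \eqref{eq} itself are proved in two appendices.

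We end with the notion of convergence. Let $\mathbf d$ be the bounded-Lipschitz distance between measures. We say that $n_\e$ \emph{follows} a curve of measures $\mu(T)$ on $[0,\bar T)$ if, for every $T'<\bar T$,
\begin{equation}\label{follow}
\lim_{\eta\to0}\ \limsup_{\e\to0}\ \sup_{0\le T\le T'}\mathbf d\big(n_\e(\cdot,\eta^{-1/3}T),\,\mu(T)\big)=0 .
\end{equation}
Outside the appendices, the constants $c,C>0$ do not depend on $\eta$. We write $\tau=\eta^{1/3}$ and $\ell=\eta^{2/3}$.

\section{Fixed threshold}\label{s:fixed}

In this section $\eta$ is fixed. Along a sequence $\e\to0$ we define, for $t>0$,
$$v(x,t)=\eta+\limsup_{\e\to0,\ (y,s)\to(x,t)}\e\ln n_\e(y,s),$$
together with the closed sets
$$S=\{v\ge0\},\qquad M=\{v=\eta\},\qquad\Omega=\overline{\{v>0\}} .$$
Their sections at time $t$ are denoted by $S(t)$ and $M(t)$, and we set $S(0)=\{u^0\ge-\eta\}$. We always pass to a subsequence for which Proposition \ref{p:limit} below holds.

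\begin{theorem}\label{th:nojump}
For all $0\le s\le t$, every point of $S(t)$ is within distance $C(\eta^{1/3}(t-s)+\eta^{2/3})$ of $S(s)$.
\end{theorem}

Notice that this holds for all times, whatever the number of traits and the shape of the landscape. The proof uses the following description of the limit. In it we write $R(x,t)=R(x,I(t))$. A \emph{path} is an $H^1$ function of time, its \emph{action} is
$$A(\gamma;s,t)=\int_s^t\Big(R(\gamma(\sigma),\sigma)-\frac{\dot\gamma(\sigma)^2}4\Big)d\sigma ,$$
and its \emph{running value} from time $s$ is $a(\cdot)=v(\gamma(s),s)+A(\gamma;s,\cdot)$.

\begin{proposition}\label{p:limit}
Along a subsequence the following hold. The masses of $n_\e$, and hence $R$, $R_x$ and $R_{xx}$, are bounded independently of $\eta$.
\begin{enumerate}
\item[(i)] The function $v$ is upper semicontinuous with values in $[0,\eta]\cup\{-\infty\}$. The sets $S(t)$ are bounded, locally uniformly in $t$, and their limit points as $t\to0$ lie in $S(0)$. On compact sets disjoint from $S$, $n_\e=0$ for small $\e$.
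\item[(ii)] There are a nondecreasing function $F$, with $F(0)=\F(\mu^{X^0})$, and a right-continuous function $I$, continuous outside a countable set, with the following property. For each $t>0$ some measure $\mu_t$ carried by $M(t)$ satisfies
$$I[\mu_t]=I(t),\quad\F(\mu_t)=F(t),\quad R(\cdot,t)=0\text{ on }\operatorname{supp}\mu_t,\quad R(\cdot,t)\le0\text{ on }M(t).$$
Moreover, if $t_\e\to t\ge0$, every limit $\nu$ of $n_\e(\cdot,t_\e)$ is carried by $S(t)$ and satisfies $\F(\nu)\ge F((t-1)_+)$.
\item[(iii)] If the running value $a$ of a path $\gamma$ is positive on $[s,t]$, then $v(\gamma(t),t)\ge a(t)$. In particular $a(t)\le\eta$.
\item[(iv)] For $(x,t)\in S$ and $0<s<t$ there is a path $\gamma$ on $[s,t]$, called a \emph{lineage}, with $\gamma(t)=x$ and graph in $S$. Its running value from any time is nonnegative and ends at a value at least $v(x,t)$. It is locally constant wherever its graph is outside $\Omega$.
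\end{enumerate}
\end{proposition}

We postpone the proof to Appendix \ref{a:limit}. Parts (iii) and (iv) are a local form of the lower and upper bounds of \cite{MBPS}, except for the last sentence of (iv), which is essential here. The points of $S\setminus\Omega$ are populations that hover at the threshold, and they cannot be dismissed, because the singular equation has unstable steady states. If they could move, they could run ahead of the rest of the population and take over later.

We continue with two consequences.

\begin{lemma}\label{l:paths}
\begin{enumerate}
\item[(a)] Let $\gamma$ start in $\Omega$ at a time $t_1$ at which $I$ is continuous. If its running value satisfies $a(s)\ge\kappa(s-t_1)$ on $[t_1,t_2]$ for some $\kappa>0$, then $a(t_2)\le\eta$.
\item[(b)] A path with graph in $\Omega$ has action at most $\eta$.
\item[(c)] Let $\gamma$ be a lineage and $[t_1,t_2]$ a subinterval of its domain. Suppose that, at these times, $|R_x|\le G$ within distance $G(t_2-t_1)^2$ of $\gamma([t_1,t_2])$. Then
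$$e(s)=\big(|\dot\gamma(s)|-2G(t_2-s)\big)_+\quad\text{satisfies}\quad\int_{t_1}^{t_2}e^2\le4\eta .$$
If $\gamma$ ends at time $t_2$ at a point of $M$, then $e=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) If $v>0$ at the starting point, this is (iii). Otherwise translate $\gamma$ in space and time so that it starts at points, tending to $(\gamma(t_1),t_1)$, where $v>0$. The kinetic part of the action is unchanged. By the continuity of $I$ at $t_1$ there is $h_1>0$ such that, over an elapsed time $h\le h_1$, the other part eventually changes by at most $\kappa h/2$. Over all elapsed times it changes by $o(1)$, since translations are continuous in $L^1$. So the translated paths have positive running value, and (iii) applies to them.

(b) Suppose that $A(\gamma;s,t)>\eta$. For small $\kappa>0$ the function $f(\sigma)=A(\gamma;s,\sigma)-\kappa(\sigma-s)$ has $f(t)>\eta$. Each level in $(0,f(t)-\eta)$ has a last time at which $f$ takes it. These times are distinct, so $I$ is continuous at one of them. Starting from that time contradicts (a).

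(c) Suppose that $e\ne0$. Let $t'$ be a Lebesgue point of $e^2$ and of $\dot\gamma$ at which $e>0$ and $I$ is continuous. By (iv), $(\gamma(t'),t')\in\Omega$. Let $\tilde\gamma$ start at this point, with the velocity of $\gamma$ truncated at $\pm2G(t_2-s)$. The running values from $t'$ satisfy
$$\tilde a(s)-a(s)\ge\int_{t'}^s\Big(\frac{e^2}4+Ge\,(t_2-\sigma)\Big)d\sigma-G\int_{t'}^se\,(s-\sigma)\,d\sigma\ge\frac14\int_{t'}^se^2 .$$
Since $a\ge0$, part (a) applies to $\tilde\gamma$ and gives $a(t_2)+\frac14\int_{t'}^{t_2}e^2\le\eta$. Now let $t'$ tend to the essential infimum of $\{e>0\}$. If $\gamma$ ends in $M$, then $a(t_2)\ge\eta$, a contradiction.
\end{proof}

\begin{lemma}\label{l:mono}
Let $U$ be a compact interval. Suppose that, for $t$ in an interval of positive times, $z(t)\in M(t)\cap U$ and $R(\cdot,t)>0$ on $U\cap(z(t),\infty)$. Then $z$ is upper semicontinuous and nondecreasing.
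\end{lemma}

\begin{proof}
By (ii), $z(t)=\max(M(t)\cap U)$. This is upper semicontinuous because $M$ is closed. If $z<z(t)$ on some interval $(t,t+h)$, the constant path from $(z(t),t)$ has positive action, against (iii). Hence, for $s<t$, the largest element of the closed set $\{\sigma\in[s,t]:z(\sigma)\ge z(s)\}$ is $t$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:nojump}]
Apply Lemma \ref{l:paths}(c), with the global bound on $R_x$, on intervals of length at most $\tau$. Every lineage then satisfies
\begin{equation}\label{speed}
\int_s^{s+\tau}\dot\gamma^2\le C\eta\qquad\text{and}\qquad|\gamma(t)-\gamma(s)|\le C(\tau|t-s|+\ell).
\end{equation}
The case $s=0$ follows from (i).
\end{proof}

\section{Nonzero selection gradients}\label{s:regular}

Here we assume that $X^0$ is regular. Let $X(T)$ be the solution of \eqref{CE} with $X(0)=X^0$, and let $[0,T_*)$ be the maximal interval on which it is a regular coalition.

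\begin{theorem}\label{th:CE}
The solution $n_\e$ follows $\mu^{X(T)}$ on $[0,T_*)$.
\end{theorem}

Before the proof we restate \eqref{follow}. Fix a sequence $\eta\to0$ and, for each $\eta$, a limit as in Proposition \ref{p:limit}. From now on $o(1)$ refers to this sequence. For a coalition $X$ set
$$\Delta(t,X)=\max_{x\in S(t)}\dist(x,X)+\big(\F(\mu^X)-F(t)\big)_+ .$$
We say that $X$ is \emph{attained} at $T$ if $\Delta(t_\eta,X)\to0$ whenever $\tau t_\eta\to T$. By Theorem \ref{th:nojump} and the monotonicity of $F$,
\begin{equation}\label{Delta}
\Delta(t,X)\le\Delta(s,X)+C(\tau(t-s)+\ell)\qquad\text{for }s\le t .
\end{equation}
Hence $X^0$ is attained at $0$. Also, if $X(T')$ is attained at all $T'<T$ near $T$, and tends to a coalition $X$ as $T'\uparrow T$, then $X$ is attained at $T$.

Next let $\mu$ have bounded mass, be carried by the $\delta$-neighborhood of $X$, and satisfy $\F(\mu)\ge\F(\mu^X)-\delta$. Inequality \eqref{concave} at $\mu^X$ and the independence of the $\psi(x_i)$ give, for small $\delta$,
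\begin{equation}\label{close}
|I[\mu]-I^X|+\sum_i\big|\mu([x_i-\delta,x_i+\delta])-\varrho_i(X)\big|\le C_X\sqrt\delta .
\end{equation}
In view of the last sentence of Proposition \ref{p:limit}(ii), \eqref{follow} holds for a continuous curve $\mu^{X(T)}$ as soon as $X(T)$ is attained at each $T$, for every choice of the sequence and of the limits. Theorem \ref{th:CE} is therefore a consequence of the

\begin{proposition}\label{p:prop}
If a regular coalition is attained at $T_0$, then the solution of \eqref{CE} issued from it is attained for as long as it remains a regular coalition.
\end{proposition}

The heart of the matter is the motion of a single cluster, which is given by the next lemma. Its proof is at the end of the section.

\begin{lemma}\label{l:cluster}
Let $U$ be a compact interval and $0<t_0<t_1$. Suppose that, for $t\in[t_0,t_1]$,
$$0<g_-\le R_x(\cdot,t)\le g_+\ \text{ on }U,\qquad\mu_t(U)>0,\qquad\dist(S(t),\partial U)\ge\delta_0>0 .$$
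Let $z(t)$ be the zero of $R(\cdot,t)$ in $U$, let $d_0$ be the diameter of $S(t_0)\cap U$, and put
$$c_-=(24\eta g_-^4)^{1/3}/g_+,\qquad c_+=(24\eta g_+^4)^{1/3}/g_- .$$
Then, for small $\eta$ and $t_0+C(d_0+\ell)/\tau\le t\le t_1$, the set $S(t)\cap U$ is within $C\ell$ of $z(t)$, and
$$c_-(t-t_0)-C(d_0+\ell)\le z(t)-z(t_0)\le c_+(t-t_0)+C(d_0+\ell).$$
The constants depend on $g_\pm$ and $\delta_0$.
\end{lemma}

\begin{proof}[Proof of Proposition \ref{p:prop}]
Let $X$ be the coalition and let $h$ be small. By \eqref{Delta} and \eqref{close}, during the slow times $[T_0,T_0+h]$ the set $S(t)$ stays within $Ch$ of $X$, and $\mu_t$ charges each $U_i=[x_i-2Ch,x_i+2Ch]$. Moreover $R_x=g_i(X)+O(\sqrt h)$ on $U_i$. So Lemma \ref{l:cluster} applies in each $U_i$, after a reflection if $g_i<0$, with $t_0=T_0/\tau+1$ and $d_0=o(1)$.

By the lemma and \eqref{speed}, along a subsequence the zeros $z_i(T/\tau)$ converge locally uniformly on $(T_0,T_0+h)$ to Lipschitz functions $Y_i(T)$, with $Y(T_0+)=X$. The sets $S(t)$ collapse onto them. Since $\mu_t$ is carried by the zeros of $R$, we have $\mu_t=\mu^{z(t)}$. Hence $Y(T)$ is a regular coalition which is attained at $T$.

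We now repeat the argument from any such $T$, with a window $h'\to0$. The bounds of the lemma give
$$Y_i(T+h')-Y_i(T)=h'\big((24g_i(Y(T)))^{1/3}+O(\sqrt{h'})\big).$$
Thus $Y$ solves \eqref{CE}. Since \eqref{CE} is smooth near regular coalitions, $Y$ does not depend on the subsequence. The remark after \eqref{Delta} extends the result to the maximal interval.
\end{proof}

\begin{proof}[Proof of Lemma \ref{l:cluster}]
We have $z(t)\in M(t)$, and $z$ is nondecreasing by Lemma \ref{l:mono}. Lineages that end in $U$ stay in $U$, at distance at least $\delta_0$ from $\partial U$. We estimate
$$\Phi(t,\theta)=\int_{t-\theta}^t\big(z(t)-z(s)\big)ds$$
from both sides, using the elementary inequality
\begin{equation}\label{24}
\eta+\tfrac23g^2\theta^3\ge\tfrac12(24\eta g^4)^{1/3}\theta^2,\qquad\text{with equality for }\theta=(3\eta/g^2)^{1/3}.
\end{equation}

\emph{Step 1. The lower bound.} Let $\gamma$ be a lineage of $(z(t),t)$ and put $b(s)=\eta-A(\gamma;s,t)$. By (iv), $b(s)\le v(\gamma(s),s)\le\eta$. Suppose that $b>0$ on $(t-\theta,t]$. By (iii), on each $[s,t]$ with $s>t-\theta$ the path $\gamma$ is a local maximizer of the action with free right endpoint. Hence $\dot\gamma(s)=2\int_s^tR_x(\gamma(\sigma),\sigma)\,d\sigma\ge2g_-(t-s)$. It follows that $R(\gamma(s),s)\le g_+(z(t)-z(s))-g_-^2(t-s)^2$, and so
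\begin{equation}\label{low}
0\le\eta-b(t-\theta)\le g_+\Phi(t,\theta)-\tfrac23g_-^2\theta^3 .
\end{equation}
Taking $\theta$ small shows that $z$ is strictly increasing.

Now let $\theta_1=2(3\eta/g_-^2)^{1/3}$ and $t\ge t_0+\theta_1$. Let $\theta$ be the first value with $b(t-\theta)=0$, or $\theta=\theta_1$ if there is none in $(0,\theta_1]$. Then $\theta\ge\eta/C$, because $R$ is bounded. In both cases \eqref{low} gives $\Phi(t,\theta)\ge\frac12c_-\theta^2$; in the first case we use \eqref{24}.

For $c'<c_-$ this says that $z(t)-c't$ exceeds its mean over $[t-\theta,t]$ by a positive amount independent of $t$. Its infimum over $[t_0,t_1]$ is therefore its infimum over $[t_0,t_0+\theta_1]$. Letting $c'\to c_-$ we get
$$z(t)\ge z(t_0)+c_-(t-t_0)-C\ell .$$
In particular $z(t_2)>\max(S(t_0)\cap U)$ for $t_2=t_0+C(d_0+\ell)/\tau$.

\emph{Step 2. After $t_2$, the points of $S$ in $U$ belong to $\Omega$.} Suppose that $(x,t)\in S\setminus\Omega$, with $x\in U$ and $t>t_2$. Its lineage is outside $\Omega$, hence equal to $x$, on a maximal interval $(t_3,t]$ with $t_3\ge t_0$. There $v=0$, so (iv) gives $R(x,\cdot)\ge0$ a.e. Thus $x\ge z(s)$ for all $s<t$. This excludes $t_3=t_0$, and so $(x,t_3)\in\Omega$.

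Since $z$ is strictly increasing, $R$ has a positive lower bound near $(x,t_3)$. We apply (iii) to constant paths issued from nearby points where $v>0$, and pass to the limit. This gives $v(x,s)>0$ for $s$ slightly larger than $t_3$, a contradiction.

\emph{Step 3. The upper bound.} Let $\theta_2=(3\eta/g_+^2)^{1/3}$ and $t>t_2+\theta_2$. By Lemma \ref{l:paths}(c), a lineage of $(z(t),t)$ on $[t-\theta_2,t]$ satisfies $|\dot\gamma(s)|\le2g_+(t-s)$. By Step 2 and Lemma \ref{l:paths}(b),
$$\eta\ge A(\gamma;t-\theta_2,t)\ge g_-\Phi(t,\theta_2)-\tfrac23g_+^2\theta_2^3 ,$$
that is, $\Phi(t,\theta_2)\le\frac12c_+\theta_2^2$. Arguing as in Step 1, for $c'>c_+$ the supremum of $z(t)-c't$ over $[t_2,t_1]$ is its supremum over $[t_2,t_2+\theta_2]$. Since $z(t_2+\theta_2)\le z(t_0)+C(d_0+\ell)$ by \eqref{speed}, the upper bound follows.

\emph{Step 4. The width.} Let $x\in S(t)\cap U$ with $t>t_2+2\tau$. On $[t-\tau,t]$ its lineage has action between $-\eta$ and $\eta$. By \eqref{speed}, the mean of $R(\gamma(s),s)$ over this interval is $O(\ell)$, and $\gamma$ moves by $O(\ell)$. Hence
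$$z(t-\tau)-C\ell\le x\le z(t)+C\ell .$$
The second inequality, used at time $t-\tau$ on a lineage of $(z(t),t)$, gives $z(t)\le z(t-\tau)+C\ell$. This completes the proof.
\end{proof}

\section{Vanishing selection gradients}\label{s:singular}

Suppose now that $N=1$ and that $X(T)$ tends to a coalition $x_*$ with
\begin{equation}\label{sing}
g(x_*)=0,\qquad g'(x_*)<0 .
\end{equation}
This is the generic way for a single trait to stop, and \eqref{CE} shows that it happens at a finite time $T_*$. What follows depends on the sign of
$$\alpha=R_{xx}(x_*,I^{x_*}).$$

\begin{theorem}\label{th:branch}
Assume \eqref{sing} and $\alpha>0$. Then \eqref{CE} has a unique solution $(X_-,X_+)$, made of regular coalitions on a maximal interval $(T_*,T_{**})$, which tends to $(x_*,x_*)$ as $T\downarrow T_*$. It satisfies
\begin{equation}\label{asym}
X_\pm(T)-x_*\sim\pm\tfrac83\sqrt\alpha\,(T-T_*)^{3/2},\qquad\varrho_\pm(T)\to\tfrac12\varrho(x_*)\qquad\text{as }T\downarrow T_* .
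\end{equation}
On $[0,T_{**})$ the solution $n_\e$ follows the curve
$$\mu(T)=\begin{cases}\varrho(X(T))\,\delta_{X(T)}&\text{for }T\le T_*,\\ \varrho_-(T)\,\delta_{X_-(T)}+\varrho_+(T)\,\delta_{X_+(T)}&\text{for }T>T_* .\end{cases}$$
\end{theorem}

\begin{theorem}\label{th:rest}
Suppose that the solution of \eqref{CE} in Theorem \ref{th:CE} or in Theorem \ref{th:branch} tends, in finite time, to a coalition $Y$ whose points are strict local maxima of $R(\cdot,I^Y)$. Then $n_\e$ follows, on $[0,\infty)$, the curve extended by the constant $\mu^Y$.
\end{theorem}

We make three remarks before the proofs.

First, Theorem \ref{th:rest} covers \eqref{sing} with $\alpha<0$. The two results together are the branching criterion of \cite{GKMM}. For Gaussian competition, $x_*$ is a nondegenerate maximum of $r$ and $\alpha=r''(x_*)+r(x_*)/\sigma^2$.

Second, for $\alpha>0$ the constant $x_*$ also solves \eqref{CE}, and so does any solution that waits before splitting. Theorem \ref{th:branch} is thus a selection result: there is no waiting time. No symmetry is assumed, although the branching is symmetric to leading order.

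Third, in Theorem \ref{th:rest} the population stays at $Y$ even if much fitter traits exist elsewhere.

\begin{proof}[Proof of Theorem \ref{th:branch}]
We first show that a population which has split cannot merge again. We then show that it can stall neither before nor after splitting, and finally we identify the two branches.

Take $x_*=0$. For $z$ near $0$ we write the invasion fitness as $R(y,I^z)=(y-z)\chi(y,z)$, with $\chi$ smooth. Then $\chi(z,z)=g(z)$, $\chi_y(0,0)=\alpha/2$ and $\chi_y+\chi_z=g'(0)<0$ at $(0,0)$. So, on a small interval $U=[-\delta,\delta]$,
\begin{equation}\label{signs}
\chi_y\ge c\qquad\text{and}\qquad\chi_z\le-c .
\end{equation}
The vectors $\psi(0)$ and $\psi'(0)$ are independent. Indeed, differentiating $R(z,I^z)=0$ shows that $\partial_z[R(0,I^z)]=0$ at $z=0$. If $\psi'(0)$ were a multiple of $\psi(0)\neq0$, the same would hold for $\partial_z[R_x(0,I^z)]$, which would give $g'(0)=\alpha>0$. Hence $\psi$ takes independent values at any two points of $U$, if $\delta$ is small. Finally $\frac d{dz}\F(\mu^z)=\varrho(z)g(z)$, so $\F(\mu^z)$ has its strict maximum over $U$ at $0$.

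The coalition $0$ is attained at $T_*$. By \eqref{Delta} and \eqref{close} there is $h>0$ such that, for $t_0:=T_*/\tau\le t\le(T_*+h)/\tau$ and small $\eta$,
$$S(t)\subset[-\delta/2,\delta/2],\qquad\mu_t\ne0,\qquad\alpha/2\le R_{xx}(\cdot,t)\le2\alpha\ \text{ on }U .$$
We work in this window. Since $R(\cdot,t)$ has at most two zeros in $U$, each time is either \emph{monomorphic}, with $\mu_t=\mu^{z(t)}$, or \emph{dimorphic}, with two atoms $z_-(t)<z_+(t)$.

\emph{Step 1. Dimorphism is irreversible.} At a dimorphic time, add the two inequalities \eqref{concave} between $\mu_t$ and $\mu^{z_\mp}$. This gives $R(z_\pm,I^{z_\mp})>0$, that is,
\begin{equation}\label{invade}
\chi(z_+,z_-)>0>\chi(z_-,z_+).
\end{equation}
All slightly later times are dimorphic too. Otherwise the right continuity of $I$ would give $I(t)=I^z$ for some $z$. This $z$ would be one of the zeros $z_\pm$, against \eqref{invade}.

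Let $[t,t')$ be a maximal interval of dimorphic times, and suppose that $t'$ is monomorphic. By Lemma \ref{l:mono} and its mirror image, $z_+$ is nondecreasing and $z_-$ is nonincreasing on $[t,t')$. Their limits $x_\pm$ at $t'$ belong to $M(t')$ and, by \eqref{signs}, satisfy \eqref{invade}. The point $z=z(t')$ is a zero of the strictly convex function $R(\cdot,I^z)$, which is nonpositive at $x_\pm$. So $z\ge x_+$ or $z\le x_-$. In the first case $\chi(x_-,z)\le\chi(x_-,x_+)<0$, whence $R(x_-,I^z)>0$. This is a contradiction, and the second case is symmetric.

The window thus consists of a monomorphic phase followed by a dimorphic phase. At this stage either one could be empty.

\emph{Step 2. The monomorphic phase is monotone.} If $z(t)<0$, then $g(z(t))>0$, so $R(\cdot,t)>0$ to the right of $z(t)$, and $M(t)\subset(-\infty,z(t)]$. As $M$ is closed, $z<0$ at all nearby times of the phase. Likewise $\{z>0\}$ is open. If $z(t)=0$, then $z=0$ for the rest of the phase, because $F$ is nondecreasing. So $z$ does not change sign, and after a reflection we may assume that $z\le0$. By Lemma \ref{l:mono}, $z$ is nondecreasing.

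\emph{Step 3. Neither phase can stall.} Put $D=|z|$ in the monomorphic phase. In the dimorphic phase put $z=z_+$ and $D=z_+-z_-$. Within each phase $D$ is monotone, and it varies at least as much as $z$. By \eqref{signs} in the first phase, and by convexity in the second, we have for $y\in U$
$$R(y,t)\ge c(y-z)(D+y-z)\ \text{ if }y\ge z,\qquad R(y,t)\ge-C|y-z|(D+|y-z|)\ \text{ in general}.$$
Fix $t$ and, for a small constant $\kappa$, set
$$\lambda=\kappa\,\eta^{2/3}(D(t)+\eta^{1/2})^{-1/3}\le\kappa\eta^{1/2},\qquad\Lambda=\lambda(D(t)+\lambda).$$
As long as the phase lasts and $D$ has varied by less than $\lambda$, we have $R\ge-C\Lambda$ on $[z(t),z(t)+2\lambda]$, and $R\ge c\Lambda$ at $z(t)+2\lambda$.

Consider the path that leaves $(z(t),t)\in M$, travels to $z(t)+2\lambda$ with speed $\sqrt\Lambda$, and rests there. During the trip it loses at most $C\lambda\sqrt\Lambda\le C\kappa^{3/2}\eta$, which is less than $\eta$ once $\kappa$ is fixed small enough. Afterwards it gains at the rate $c\Lambda$. Its running value would therefore exceed $\eta$ within a total time $C\eta/\Lambda$, which (iii) forbids.

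So, within that time, either the phase ends or $D$ varies by $\lambda$. Since $D+\lambda\ge c(D+\eta^{1/2})$, this time is at most $C$, and also at most $C\lambda\,\tau^{-1}(D+\eta^{1/2})^{-1/3}$. Summing over successive steps, we find that in each phase
\begin{equation}\label{nostall}
\big|\{t:D(t)\le d\}\big|\le C\big(1+\tau^{-1}d^{2/3}\big)\qquad\text{for all }d\ge0 .
\end{equation}
In the monomorphic phase $D\le D(t_0)=o(1)$. Hence there is a dimorphic time $t_1$ with $\tau(t_1-t_0)=o(1)$. By Theorem \ref{th:nojump}, $S(t_1)$ is within $o(1)$ of $0$.

\emph{Step 4. The set $S(t)$ collapses onto $z_\pm(t)$.} Fix $\delta'>0$. Suppose that, for some $t\ge t_1$ and some small $\eta$, a point $x\in S(t)$ satisfies $x>z_+(t)+3\delta'$. At time $t_1$ its lineage is below $z_+(t)+\delta'$. Since a lineage is locally constant outside $\Omega$, there is $s\in(t_1,t)$ such that
$$(\gamma(s),s)\in\Omega\qquad\text{and}\qquad z_+(t)+\delta'<\gamma(s)<z_+(t)+2\delta' .$$
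By \eqref{speed}, $t-s\ge c\delta'/\tau$. Near $\gamma(s)$ we have $R\ge c\delta'^2$ throughout $[t_1,t]$, because $z_+$ is nondecreasing. A constant path from a nearby point where $v>0$ then contradicts (iii).

The same argument applies on the left, so $S(t)$ is within $o(1)$ of $[z_-(t),z_+(t)]$, uniformly in $t$. Together with \eqref{speed} this gives
\begin{equation}\label{lip}
|z_\pm(t)-z_\pm(s)|\le C\tau|t-s|+o(1).
\end{equation}
Next let $x\in S(t)$ with $t\ge t_1+\tau$. Its lineage has action at least $-\eta$ on $[t-\tau,t]$, so $R(\gamma(s),s)\ge-\ell$ at some time $s$ of this interval. By strict convexity, $\gamma(s)$ is within $o(1)$ of the complement of $(z_-(s),z_+(s))$. By \eqref{speed} and \eqref{lip}, $x$ is within $o(1)$ of $\{z_-(t),z_+(t)\}$.

\emph{Step 5. The limit solves \eqref{CE}.} Along a subsequence, $z_\pm(T/\tau)$ converge locally uniformly on $(T_*,T_*+h)$ to Lipschitz functions $Y_\pm$ with $Y_\pm(T_*+)=0$. By \eqref{nostall}, $Y_+-Y_-\ge c(T-T_*)^{3/2}>0$.

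By \eqref{signs} and the monotonicity of $z_\pm$, both $\chi(z_+,z_-)$ and $-\chi(z_-,z_+)$ are at least $c(D(t)-D(t_1))$. So \eqref{invade} remains strict for $(Y_-,Y_+)$. The limit of $\mu_t$ is an equilibrium carried by $\{Y_-,Y_+\}$, and \eqref{invade} prevents either of its masses from vanishing. Thus $Y(T)$ is a coalition. It is regular because $R$ is strictly convex, and it is attained at $T$ by Step 4. Proposition \ref{p:prop} shows that $Y$ solves \eqref{CE} on $(T_*,T_*+h)$.

\emph{Step 6. Uniqueness and asymptotics.} We denote divided differences in $x$ by square brackets. For a coalition $X=(x_-,x_+)$ near $(0,0)$, the vector $I^X$ is the unique combination of $\psi(x_-)$ and $\psi[x_-,x_+]$ for which $R(x_-,I)=R[x_-,x_+](I)=0$. At $(0,0)$ this system has the solution $I^0$. Its Jacobian there is, up to sign, the Gram matrix of $\psi(0),\psi'(0)$ for the scalar product $D^2H$, which is invertible. So $I^X$ extends to a smooth symmetric function near $(0,0)$. With $D=x_+-x_-$ we then have
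$$g_\pm(X)=\pm D\,\vartheta_\pm(X),\qquad\vartheta_\pm(X)=R[x_-,x_+,x_\pm](I^X).$$
The functions $\vartheta_\pm$ are smooth, agree on the diagonal, and equal $\alpha/2$ at $(0,0)$.

In the variable $\varsigma=\int_{T_*}^TD^{1/3}$, equation \eqref{CE} becomes the smooth system $dX_\pm/d\varsigma=\pm(24\vartheta_\pm(X))^{1/3}$. It has exactly one solution issued from $(0,0)$, and then $T-T_*=\int_0^\varsigma D^{-1/3}$ is determined. This proves uniqueness, so $Y$ does not depend on the subsequence. Proposition \ref{p:prop} carries the convergence up to $T_{**}$.

The same system gives $X_-+X_+=O(D^2)$ and $dD/dT\sim2(12\alpha D)^{1/3}$, which is the first part of \eqref{asym}. By symmetry, $I^X-I^0=O(|X_-+X_+|+D^2)=O(D^2)$. On the other hand,
$$I^X=(\varrho_-+\varrho_+)\psi(0)+(\varrho_-X_-+\varrho_+X_+)\psi'(0)+O(D^2).$$
Hence $\varrho_-+\varrho_+\to\varrho(0)$ and $\varrho_+-\varrho_-=O(D)$. This is the second part of \eqref{asym}, and it shows that $\mu(T)$ is continuous at $T_*$.
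\end{proof}

\begin{proof}[Proof of Theorem \ref{th:rest}]
The coalition $Y$ is attained at the final time $T_1$. Take $\delta$ so small that $R(\cdot,I^Y)<0$ where $0<\dist(\cdot,Y)\le2\delta$. Suppose that $S$ reaches distance $2\delta$ from $Y$ at a first time $t_2>T_1/\tau$.

Before $t_2$, inequality \eqref{concave} at $\mu^Y$ gives $c|I(t)-I^Y|^2\le\F(\mu^Y)-F(t)\le o(1)$. So $R\le-c_\delta<0$ where $\delta\le\dist(\cdot,Y)\le2\delta$. Some lineage crosses this zone, and while doing so its action is at most $-\delta\sqrt{c_\delta}$. For small $\eta$ this is less than $-\eta$, against (iv). As $\delta$ is arbitrary, $Y$ is attained at all later times.
\end{proof}

\section{Conclusions}\label{s:concl}

The survival threshold changes the motion of the concentration points in all three respects that motivated it. Their speed is at most of order $|u_m|^{1/3}$, up to displacements of order $|u_m|^{2/3}$. They obey the closed system \eqref{CE}, which keeps no memory of the initial tails. They branch exactly under the classical criterion, and the new branches leave with zero speed. The exponent $q$ appears in none of these statements.

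Several questions are left open. We take $\e\to0$ before $u_m\to0$, so the thresholds polynomial in $\e$ asked for in \cite{J} are not covered. The trait is one-dimensional and the competition derives from a potential. Finally, we do not continue the limit past the extinction of a branch, past the vanishing of only some of the gradients, or through a second branching. At such times Theorem \ref{th:nojump} still holds, but Step 1 in the proof of Theorem \ref{th:branch} would have to take the motion of the other branches into account.

\appendix
\section{The proof of Proposition \ref{p:limit}}\label{a:limit}

Here $\eta$ is fixed, constants may depend on it, and $o(1)$ refers to $\e\to0$. We write $R_\e=R(x,I_\e(t))$. The function $w=n_\e/\beta_\e$ solves
$$w_t-\e w_{xx}=\e^{-1}(R_\e w-w^q).$$

\emph{Step 1. Bounds.} By \eqref{H2} the mass is bounded. Hence $R_\e$ and its first two $x$-derivatives are bounded by a constant $C_0$ independent of $\eta$. Comparison gives $n_\e\le e^{(C+Ct-|x|)/\e}$. So the measures $n_\e(\cdot,t)$ are tight and $\int n_\e^q$ is bounded, locally uniformly in $t$. The smoothing by the heat kernel over a time $\e$ gives $n_\e\le C/\e$ for $t\ge\e$. With \eqref{H3} we get $w\le e^{(\eta+o(1))/\e}$ for all $t$. Moreover
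$$\frac d{dt}\F(n_\e)=\int R_\e\,n_{\e,t}\ge\frac1\e\int n_\e R_\e^2-C\e .$$
Along a subsequence, $\F(n_\e)$ therefore converges a.e. to a nondecreasing function $F\ge F(0):=\F(\mu^{X^0})$, which we take right-continuous for $t>0$. Also $\iint n_\e R_\e^2\le C\e$ on bounded time intervals. We may assume that $DH(I_\e)$ converges weakly, so that $\int_s^tR_\e(x,\cdot)\to\int_s^t\bar R(x,\cdot)$ locally uniformly for some $\bar R$.

\emph{Step 2. Local extinction} (compare \cite{EK}). In the variables $(x,t)/\e$ the equation reads $w_t-w_{xx}=R_\e w-w^q$, and the right side is at most $-\frac12w^q$ where $w$ is small. For small $\kappa$, the function $(\kappa|t|)^{1/(1-q)}+(\kappa x^2)^{1/(1-q)}$ is a supersolution of $W_t-W_{xx}=-\frac12W^q$ in $[-1,1]\times[-1,0]$. It vanishes at the origin and is at least $\kappa^{1/(1-q)}$ on the parabolic boundary.

So $w(x,t)=0$ whenever $w$ is below a fixed small constant on $[x-\e,x+\e]\times[t-\e,t]$. Consequently, if $v(x,t)<0$, then $w$ vanishes near $(x,t)$ for small $\e$.

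\emph{Step 3. Short times.} Let $0<h\le\min(1,t)$ and $P=\int_{t-h}^tR_\e(x,\cdot)$. Let $\Gamma$ be the value at $x$ of the convolution of $w(\cdot,t-h)$ with $(4\pi\e h)^{-1/2}e^{-x^2/4\e h}$. We claim that
\begin{equation}\label{FK}
e^{(P-Ch^{3/2})/\e-1}\,\Gamma-e^{(C_0h+o(1))/\e}\le w(x,t)\le e^{(P+Ch^{3/2})/\e}\,\Gamma+e^{-1/\e}.
\end{equation}
To see this, use $0\le w^q\le\e w+\e^{-q/(1-q)}$ and the Feynman-Kac formula. The source term contributes at most $e^{(C_0h+o(1))/\e}$. The Brownian paths that move by more than $B\sqrt h$ have probability at most $2e^{-B^2/4\e}$, so they contribute at most $e^{-1/\e}$ if $B$ is large. Along the other paths the integral of $R_\e$ is $P+O(h^{3/2})$.

Taking $h=t$ in \eqref{FK} completes the proof of (i). It also shows that limits of $n_\e(\cdot,t_\e)$ with $t_\e\to0$ are carried by $\{u^0=0\}$. For $h<t$ put
$$\mathcal V(y)=v(y,t-h)-\frac{|x-y|^2}{4h}+\int_{t-h}^t\bar R(x,\cdot).$$
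Then \eqref{FK} yields
\begin{align}
&v(x,t)\le\mathcal V(y)+Ch^{3/2}\quad\text{for some }y,\qquad\text{if }(x,t)\in S,\label{up}\\
&v(x,t)\ge\mathcal V(y)-Ch^{3/2}\quad\text{for every }y\text{ with }\mathcal V(y)>Ch .\label{down}
\end{align}
For \eqref{down}, choose a subsequence and points $(y_\e,s_\e)\to(y,t-h)$ which realize $v(y,t-h)$. The heat kernel bound over a time $\e$ shows that the integral of $w(\cdot,s_\e-\e)$ over $\{|\cdot-y_\e|\le\e^{1/4}\}$ is at least $e^{(v(y,t-h)-o(1))/\e}$. Then apply \eqref{FK} from the time $s_\e-\e$.

Iterating \eqref{down} along a fine partition of a path proves (iii), with $\bar R$ in place of $R$.

\emph{Step 4. The environment} (for $\beta_\e=0$ compare \cite{CJ}). Let $t_\e\to t>0$ and let $\nu$ be a limit point of $n_\e(\cdot,t_\e)$. It is carried by $M(t)$, and $F(t-)\le\F(\nu)\le F(t)$. By (iii) for constant paths, $\int_t^{t+h}\bar R(x,\cdot)\le0$ for $x\in M(t)$ and $h<\eta/C_0$. We integrate \eqref{concave}, with $\mu=n_\e(\cdot,s)$, over $s\in[t,t+h]$. Since $\iint n_\e|R_\e|\to0$, we get
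$$c\,\limsup_{\e\to0}\int_t^{t+h}|I_\e(s)-I[\nu]|^2ds\le h\,\big(F(t+h)-F(t-)\big).$$
Let $\nu'$ be another such limit point, at a time $t'\in[t,t+h]$. Comparing both with $I_\e$ on $[t',t'+h]$ gives, for small $h$,
$$|I[\nu]-I[\nu']|^2\le C\big(F(t+2h)-F(t-)\big).$$

Call $t$ \emph{good} if $F$ is continuous at $t$. At a good time, $I_\e(t_\e)$ thus converges to a limit $I(t)$ for every $t_\e\to t$. The same inequality shows that $I$ has right limits everywhere, which we use to define it at the other times, and that it is continuous at good times. In particular $\bar R=R(x,I(t))$ a.e.

By Fatou's lemma, for a.e. $t$ some limit point $\mu_t$ of $n_\e(\cdot,t)$ satisfies $\int R(\cdot,t)^2d\mu_t=0$. For the remaining $t$ we take limits from the right, using that $M$ is closed. Finally $R(\cdot,t)\le0$ on $M(t)$ by right continuity. This proves (ii).

\emph{Step 5. Populations at the threshold do not move.} We claim that, if $(x,t)\in S$, $0<h<t$ and the segment $\{x\}\times[t-h,t]$ does not meet $\Omega$, then this segment lies in $S$ and $R\ge0$ a.e. on it.

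We have $v\le0$ in a neighborhood of the segment. Let $(y,s)\in S$ be close to the segment. For small $k$, \eqref{up} provides $y'\in S(s-k)$ with $|y-y'|\le C\sqrt k$. Since $v$ vanishes at both points,
$$\frac{|y-y'|^2}{4k}\le\int_{s-k}^sR(y,\cdot)+Ck^{3/2}.$$
Thus $\dist(y,S(s-k))\le C_1k$ for some constant $C_1$. If $s$ is good, it also follows that $R(y,s)\ge0$, and we show that
\begin{equation}\label{ok}
\dist(y,S(s-k))=o(k)\qquad\text{as }k\to0 .
\end{equation}
This is clear if $R(y,s)=0$, so let $\rho_0=R(y,s)>0$. By Step 4, $R_\e$ is as close to $\rho_0$ as we wish in a small neighborhood of $(y,s)$.

We first check that $w$ is bounded near $(y,s)$, uniformly in $\e$. In the variables $(x,t)/\e$, let $m(t)$ be the integral of $w$ against a translate of one positive arch of $\cos(\sqrt{\rho_0}\,x/2)$. Using $R_\e\ge\frac34\rho_0$ and $w^q\le\frac14\rho_0w+C$, we find $m'\ge\frac14\rho_0m-C$. If $m$ ever exceeded $8C/\rho_0$, it would grow exponentially and produce nearby points with $v>0$. So these integrals are bounded, and the mean value inequality for subsolutions bounds $w$.

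Now fix $\delta\in(0,1)$ and suppose that $\dist(y,S(s-k))>2\delta k$, with $k$ small. By Step 2, $w(\cdot,s-k)=0$ on $[y-2\delta k,y+2\delta k]$ for small $\e$. Lemma \ref{l:still} below, with $L=k/\e$, gives $w\le e^{-ck/\e}$ along any sequence of points tending to $(y,s)$. This contradicts $(y,s)\in S$ and proves \eqref{ok}.

To conclude, cover the times that are not good by an open set $O$ of measure at most $\delta$. Consider the least $s\in[t-h,t]$ such that
$$\dist(x,S(s))\le\delta(t-s)+C_1|O\cap[s,t]| .$$
The two bounds above, applied to a nearest point, show that $s=t-h$. Letting $\delta\to0$ gives $(x,t-h)\in S$. The same holds for every smaller $h$, and the claim follows.

\emph{Step 6. Lineages.} Starting from $(x,t)\in S$, go backward by steps of length $h=(t-s)/j$. Go vertically if the vertical step does not meet $\Omega$, and use \eqref{up} otherwise. By Step 5, all nodes lie in $S$ and all steps satisfy \eqref{up}.

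Summing \eqref{up} bounds the polygonal paths in $H^1$. Let $\gamma$ be a weak and uniform limit of them as $j\to\infty$. The accumulated error is $O(\sqrt h)$, and both $v$ and the action are upper semicontinuous. So summing \eqref{up} between two nodes gives, in the limit, the inequalities in (iv). Near a point of the graph of $\gamma$ outside $\Omega$, all the approximations are eventually vertical. Hence $\gamma$ is constant there. \qed

\section{Bounded solutions do not spread}\label{a:still}

The argument combines the identity behind Levine's concavity method \cite{L} with exponentially weighted energies, as used for fronts in \cite{GR}.

\begin{lemma}\label{l:still}
Given $\rho_0,B>0$ and $\delta\in(0,1)$, there are $\omega,c>0$ such that the following holds for large $L$. Suppose that
$$w_t-w_{xx}=\rho(x,t)w-w^q,\qquad0\le w\le B,\qquad|\rho-\rho_0|\le\omega$$
in $[-L-1,L+1]\times[-1,2L]$, and that $w(\cdot,0)=0$ on $[-\delta L,\delta L]$. Then $w(0,t)\le e^{-cL}$ for $1\le t\le3L/2$.
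\end{lemma}

\begin{proof}
By interior estimates, $|w_x|\le C$ in $[-L,L]\times[0,2L]$. The constants $C$ do not depend on $\omega$ or $L$. Set $\zeta=(e^{-\omega|x|}-e^{-\omega L})_+$, so that $|\zeta'|\le\omega\zeta+\omega e^{-\omega L}$, and
$$Q=\frac12\int\zeta^2w^2,\qquad E=\int\zeta^2\Big(\frac{w_x^2}2-\frac{\rho_0w^2}2+\frac{w^{1+q}}{1+q}\Big).$$
Then $E\ge-\rho_0Q$ and $\int\zeta^2w_x^2\le2E+2\rho_0Q$. The equation gives
\begin{align*}
Q'&=-2E+\frac{1-q}{1+q}\int\zeta^2w^{1+q}+\int\zeta^2(\rho-\rho_0)w^2-2\int\zeta\zeta'ww_x,\\
E'&=-\int\zeta^2w_t^2+\int\zeta^2(\rho-\rho_0)ww_t-2\int\zeta\zeta'w_tw_x .
\end{align*}
Put $\kappa=\frac{1-q}{2(1+q)}B^{q-1}$. Using $w\le B$ and Young's inequality we obtain, with $\epsilon=C_\omega e^{-\omega L}$,
$$Q'\ge-2E+4\kappa Q-C\omega(|E|+Q)-\epsilon,\qquad E'\le C\omega^2(|E|+Q)+\epsilon .$$

Let $W=\kappa Q-E$. Where $W\ge0$, both $|E|$ and $W$ are at most $(\kappa+\rho_0)Q$. There, for small $\omega$,
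$$W'\ge\kappa^2Q-C\epsilon\ge\kappa'W-C\epsilon,\qquad\kappa'=\kappa^2/(\kappa+\rho_0).$$
Since $W\le C_\omega$ up to time $2L$, it follows that $W\le C\epsilon+C_\omega e^{-\kappa'L/2}$ on $[0,3L/2]$. This is at most $C\epsilon$ if $\omega\le\kappa'/2$.

On $[0,3L/2]$ we therefore have $|E|+Q\le CE+C\epsilon$, and so $E'\le C\omega^2E+C\epsilon$. As $E(0)\le C_\omega e^{-\omega\delta L}$, Gronwall's lemma gives
$$Q\le C_\omega e^{-\omega\delta L+C\omega^2L}\qquad\text{on }[0,3L/2].$$
We choose $\omega$ with $C\omega\le\delta/2$ and conclude by the mean value inequality for subsolutions.
\end{proof}

\end{document}
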